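\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\Ind}{1\!\mathrm{l}}
\newcommand{\bX}{\bm{X}}
\newcommand{\Xn}{\bm{X}^{(n)}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\hS}{\widehat{\bm{\Sigma}}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\bT}{\bm{\Theta}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bI}{\bm{I}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\U}{\mathcal{U}(\varepsilon_0,s)}
\newcommand{\op}[1]{\|#1\|_{(2,2)}}

\title{Minimax posterior convergence rates for a sparse precision matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

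\begin{document}
\maketitle

\begin{abstract}
We study posterior concentration for a $p\times p$ Gaussian precision matrix with at most $s$ edges and eigenvalues bounded away from zero and infinity, given $n$ observations. The known rate in the Frobenius norm is $\{(p+s)\log p/n\}^{1/2}$. It is available when it tends to zero, which forces $p\ll n$. We show that the squared minimax rate is $p/n+\min\{s\log(ep^2/s)/n,\,s,\,p\}$ for all $n$, $p$ and $s$. We construct one prior, depending neither on $s$ nor on the eigenvalue bounds, whose posterior attains this rate throughout. We then turn to the point mass and Laplace prior of Banerjee and Ghosal. With $\eta_n^2=(s+1)\log(np)/n$, its posterior converges at the rate $(p/n)^{1/2}+\eta_n$ whenever $\eta_n$ is bounded, even if $p\gg n$. This condition cannot be weakened: once $\eta_n\to\infty$, the error can be of order $\eta_n^2$.
\end{abstract}

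\section{Introduction}
Sparse precision matrices describe conditional independence among a large number of jointly Gaussian variables. In genetics, neuroimaging and finance, the number $p$ of variables is often comparable with the sample size $n$ or far larger. It is therefore of interest to know how accurately a precision matrix with $s$ edges can be estimated in such situations, and whether a posterior distribution can reach that accuracy.

For the penalized likelihood estimator, \cite{rothman} obtained the Frobenius rate
\[
\epsilon_n=n^{-1/2}(p+s)^{1/2}(\log p)^{1/2}.
\]
They also showed that, if the variables are first standardized, the term $p$ disappears from the rate in the operator norm. \cite{clz} found minimax rates for classes in which every row is sparse and has a controlled $L_1$-norm. The class considered here restricts only the spectrum and the total number of edges.

On the Bayesian side, \cite{bg} added point masses at zero to the graphical lasso prior of \cite{wang} and obtained the posterior convergence rate $\epsilon_n$. Their argument passes through the Hellinger distance and needs $\epsilon_n\to0$, so that $p\ll n$. The same rate, under the same restriction, was established by \cite{liumartin} for an empirical $G$-Wishart prior, and by \cite{sagar} for horseshoe-type priors confined to matrices with bounded spectrum. The survey of \cite{bcg} describes this rate as optimal. Other results concern decomposable graphs \citep{leecao,sarkar}, replace the likelihood by a pseudo-likelihood \citep{atchade}, or use a tempered likelihood with a known diagonal and $s<n$ \citep{mai}.

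In this paper, we determine the minimax rate for every $n$, $p$ and $s$. It is of smaller order than $\epsilon_n$ when, for instance, $s\ll p$ or $s=p^{2-o(1)}$. Our main result is that an ordinary posterior distribution attains this rate with no condition relating $n$, $p$ and $s$, adapting both to the sparsity and to the eigenvalue bounds. The prior has an extra parameter which flattens the top of the spectrum. We also ask whether the prior of \cite{bg} already suffices. We improve its rate and allow $p\gg n$, but show that it fails to be minimax when $p\le n\ll s\log(np)$, unless its eigenvalues are bounded in advance.

Several ingredients come from earlier work. Complexity priors for sparse problems were developed by \cite{cvdv} and \cite{gvz}, and priors on nets by \cite{ggv}. Bounding the square root of a sum of likelihood ratios goes back to \cite{barroncover} and \cite{walker}. Pairing bad parameter values with better ones is in the spirit of \cite{hrs}, and obtaining lower bounds by comparing prior masses is in that of \cite{castillo}. One step uses the quadratic form underlying the D-trace loss of \cite{zhangzou}.

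The rest of the paper is arranged as follows. Section 2 contains notation and preliminary inequalities. Section 3 gives the minimax rate and the prior which attains it. Section 4 treats the point mass and Laplace prior. All proofs are in the Appendix.

\section{Notations and preliminaries}
For a symmetric matrix $\bA$ of order $p$, we write $\eig_1(\bA)\le\cdots\le\eig_p(\bA)$ for the eigenvalues, $\|\bA\|_2$ for the Frobenius norm, $\op{\bA}$ for the operator norm and $\|\bA\|_1=\sum_{i,j}|a_{ij}|$. The relation $\bA\le\bB$ means that $\bB-\bA$ is nonnegative definite, and $\bA_T$ is the principal submatrix indexed by $T$. The graph of $\bA$ has an edge $(i,j)$, $i<j$, whenever $a_{ij}\ne0$, and $\#\bA$ is its number of edges. A function of a symmetric matrix acts on its eigenvalues. If $f$ has Lipschitz constant $J$, and $(a_i,\bm u_i)$, $(b_j,\bm v_j)$ are the eigenpairs of $\bA$, $\bB$, then
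\begin{equation}\label{lip}
\|f(\bA)-f(\bB)\|_2^2=\sum_{i,j}\{f(a_i)-f(b_j)\}^2(\bm u_i^T\bm v_j)^2\le J^2\|\bA-\bB\|_2^2 .
\end{equation}
Throughout, $p\ge2$, $0\le s\le\binom p2$, $0<\eps<1$ and
\[
\U=\{\bO:\#\bO\le s,\ \eps\le\eig_1(\bO)\le\eig_p(\bO)\le\eps^{-1}\}.
\]
Positive constants $c$, $C$ may change from line to line. They depend only on $\eps$ and, in connection with Section 4, on the quantities held fixed there. We put
\[
\psi(k)=k\log(ep^2/k),\quad \psi(0)=0,\qquad \kappa(k)=p+\psi(k).
\]
On $[0,p^2]$ the function $\psi$ is increasing and $\psi(k)\ge k$. There are at most $e^{\psi(k)}$ graphs with $k$ edges.

For positive definite $\bA$ and $\bB$, let $d_i$ be the eigenvalues of $\bA^{-1}\bB$. The Bhattacharyya divergence between the corresponding centered normal laws is
\begin{equation}\label{Ddef}
D(\bA,\bB)=\frac12\log\det\frac{\bA+\bB}{2}-\frac14\log\det(\bA\bB)=\frac14\sum_i\log\frac{(1+d_i)^2}{4d_i}.
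\end{equation}
\cite{sra} proved that $D^{1/2}$ is a metric, so
\begin{equation}\label{tri}
D(\bA,\bB)\le2D(\bA,\bm C)+2D(\bm C,\bB).
\end{equation}
We also use the following case of the bound of \citet[Theorem 1.1 and Section 3]{bvh}. Let $\bm Z$ be a symmetric matrix of order $p$ whose entries on and above the diagonal are independent, centered and bounded by $h$. If at most $u$ entries in each row are not identically zero, then, for a universal $C_0$,
\begin{equation}\label{bvh}
\E\op{\bm Z}\le C_0h(\sqrt u+\sqrt{\log p}).
\end{equation}

\section{Model, prior and posterior concentration}
Let $\Xn=(\bX_1,\ldots,\bX_n)$ be a random sample from $\mathrm N_p(\bm0,\bS_0)$, where $\bO_0=\bS_0^{-1}\in\U$. Its law and expectation are denoted by $\P_0$ and $\E_0$. With $\hS=n^{-1}\sum_i\bX_i\bX_i^T$, the log-likelihood is $\ell(\bO)=(n/2)\{\log\det\bO-\tr(\hS\bO)\}$, and
\begin{equation}\label{aff}
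\E_0\,e^{\ell(\bO)-\ell(\bO_0)}=1,\qquad \E_0\,e^{\{\ell(\bO)-\ell(\bO_0)\}/2}=e^{-nD(\bO,\bO_0)}.
\end{equation}
Define
\begin{equation}\label{rate}
r_n^2=\frac pn+\min\left\{\frac{s\log(ep^2/s)}{n},\ s,\ p\right\}.
\end{equation}
The first result shows that no procedure converges faster than $r_n$. Since it allows randomization, it applies to a draw from any posterior distribution.

\begin{theorem}\label{thm:lower}
There is $c>0$, depending only on $\eps$, such that for all $n$, $p$, $s$ and every possibly randomized estimator $\widehat\bO$,
\[
\sup_{\bO_0\in\U}\P_0\{\|\widehat\bO-\bO_0\|_2\ge cr_n\}\ge1/2 .
\]
\end{theorem}

We now specify the prior. Let $\Xi$ be the countable set of triples $\xi=(\bT,J,K)$ such that
\begin{itemize}
\item $J\ge2$ and $1\le K\le J$ are integers;
\item $\bT$ is symmetric, its eigenvalues lie in $[J^{-1},J]$, and its entries are integer multiples of $(J\sqrt n)^{-1}$.
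\end{itemize}
To $\xi$ we attach the precision matrix and the weight
\begin{equation}\label{prior}
\bO_\xi=J^{-1}\bT+(1-J^{-1})\min(\bT,K),\qquad w(\xi)=\exp\{-4J^3\kappa(\#\bT)\}.
\end{equation}
Thus $\bO_\xi$ is the sparse matrix $\bT$ with the part of its spectrum above $K$ compressed by the factor $J$. In particular $\bO_\xi=\bT$ if $K=J$. The weights are summable, because at most $Je^{\psi(k)}(2J^2\sqrt n+1)^{p+k}$ triples have a given $J$ and $\#\bT=k$. The prior $\Pi$ draws $\xi$ with probability proportional to $w(\xi)$ and sets $\bO=\bO_\xi$. It depends only on $n$ and $p$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $M$ such that, for all $n\ge1$, $p\ge2$, $0\le s\le\binom p2$, $\bO_0\in\U$ and $R\ge nr_n^2$,
\begin{equation}\label{tail}
\E_0\left[\Pi\{\|\bO-\bO_0\|_2^2>MR/n\mid\Xn\}\right]\le4\exp(-R^{1/3}).
\end{equation}
Consequently,
\begin{equation}\label{risk}
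\sup_{\bO_0\in\U}\E_0\int\|\bO-\bO_0\|_2^2\,\Pi(d\bO\mid\Xn)\le13Mr_n^2 .
\end{equation}
\end{theorem}

Taking $R=nr_n^2\ge p$ gives the posterior convergence rate $r_n$ as $p\to\infty$. By Jensen's inequality, the bound \eqref{risk} also holds for the risk of the posterior mean. Hence $r_n$ is the minimax rate. We always have $r_n\le C\epsilon_n$. When $p\gg n$ the rate $r_n$ diverges, and the theorem is best read in terms of the normalized loss $p^{-1}\|\bO-\bO_0\|_2^2$. For $s\asymp p$, this loss is of order at most $\log p/n$ however large $p$ is.

The prior is discrete, and we make no claim about its computation. Also, $\bO_\xi$ need not be sparse when $K<\eig_p(\bT)$. If $\eps$ is known, one may fix $J=K$ at a large constant. The prior is then supported on sparse matrices, and the first step of the proof already gives the rate $r_n$.

\section{The point mass and Laplace prior}
Let $\bG=(\gamma_{ij}:i<j)$ be the vector of edge indicators, $\#\bG$ the number of edges and $\deg\bG$ the maximum degree. With $\rho=q/(1-q)$, consider the joint prior density
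\begin{equation}\label{bgprior}
\begin{split}
p(\bO,\bG)&\propto\rho^{\#\bG}\prod_{\gamma_{ij}=1}\frac\lambda2e^{-\lambda|\omega_{ij}|}\prod_{i=1}^p\frac\lambda2e^{-\lambda\omega_{ii}/2}\\
&\qquad\times\Ind(\bm0<\bO\le L\bI)\,\Ind(\#\bG\le\bar r,\ \deg\bG\le\bar d),
\end{split}
\end{equation}
where $\omega_{ij}=0$ if $\gamma_{ij}=0$. For $L=\bar d=\infty$, this gives the joint posterior of \cite{bg} under their truncated Bernoulli prior on graphs. The bounds $L$ and $\bar d$ are optional. Put
\[
\tau=\log(np),\qquad \eta_n^2=(s+1)\tau/n,\qquad d_n=\lfloor n/(100\tau)\rfloor .
\]
In this section $n\to\infty$ and $\log p=o(n)$. The numbers $\lambda>0$ and $a>2$ are fixed, and
\begin{equation}\label{cond}
\rho=(np)^{-a},\qquad s\le\bar r\le\infty,\qquad d_n\le\bar d\le\infty,\qquad 2/\eps\le L\le\infty .
\end{equation}
The choice $\bar r=L=\infty$ requires no knowledge of $s$ or $\eps$. The true graph may have vertices of any degree.

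\begin{theorem}\label{thm:bg}
Consider the prior \eqref{bgprior} under \eqref{cond}, and let $\Lambda_n=\min(L,1+\eta_n^2)$. Suppose that either $\Lambda_n$ is bounded or $\bar d=d_n$. Then, for a large constant $M$, the expected posterior probability that
\begin{gather*}
\#\bG\le M(s+1),\qquad \|\bO-\bO_0\|_2^2\le M(p/n+\Lambda_n\eta_n^2),\\
\op{\bO-\bO_0}^2+\sum_{i\ne j}(\omega_{ij}-\omega_{0,ij})^2\le M\Lambda_n\eta_n^2
\end{gather*}
tends to one, uniformly in $\bO_0\in\U$.
\end{theorem}

For $L=\bar d=\infty$, the theorem replaces the condition $(p+s)\log p=o(n)$ by $(s+1)\log(np)=O(n)$, and removes the logarithm from the term $p/n$. It also gives consistency in the operator norm as soon as $\eta_n\to0$, which permits $p\gg n$. If $\Lambda_n$ is bounded, the Frobenius rate equals $r_n$ up to a constant whenever $n\le p^C$, $s\le p^{2-c}$ and $s\log p\le Cnp$. The theorem remains true for a fixed $q<1/2$ if $s\le\bar r\le C(s+1)$.

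The next result shows that the factor $\Lambda_n$ is a real feature of the posterior.

\begin{theorem}\label{thm:fail}
Consider the prior \eqref{bgprior} under \eqref{cond}. Let $\Lambda$ be any sequence with
\[
1\le\Lambda\le\min\{L,\ \eta_n^2,\ (n/\tau)^{1/3}\},\qquad (s+1)\eta_n^2\le\Lambda p^2 .
\]
Then there are $c>0$ and a sequence $\bO_0\in\U$ for which
\[
\E_0\left[\Pi\{\|\bO-\bO_0\|_2^2\le c\Lambda\eta_n^2\mid\Xn\}\right]\to0 .
\]
\end{theorem}

If $L=\infty$ and $1\le\eta_n^2\le(n/\tau)^{1/3}$, we may take $\Lambda=\eta_n^2$, and the error is at least $c\eta_n^2$. For example, when $n=p=s$, the posterior stays at distance at least $c\log n$ from $\bO_0$, whereas $r_n\asymp\epsilon_n\asymp(\log n)^{1/2}$. So the theorem of \cite{bg} does not extend to unbounded $\epsilon_n$. For $L=\infty$, $\bar d=d_n$ and $\eta_n^2$ in the above range, Theorems \ref{thm:lower}, \ref{thm:bg} and \ref{thm:fail} identify the worst-case rate as $(p/n)^{1/2}+\eta_n^2$. We do not know the exact rate for this prior when $\Lambda_n\gg(n/\tau)^{1/3}$.

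In the proof of Theorem \ref{thm:fail}, adding a few large eigenvalues to $\bO_0$ cancels most of its edges. The likelihood charges for such an eigenvalue only linearly, while the squared Frobenius norm charges quadratically. The parameter $K$ in \eqref{prior} lets the posterior remove these eigenvalues at no cost in prior mass.

\appendix
\section{Proofs}\label{app}
We begin with some elementary facts. For an integer $d\ge0$, let $\bO_0^{[d]}$ be obtained from $\bO_0$ by setting to zero every off-diagonal entry in the rows and columns of the vertices of degree greater than $d$.

\begin{lemma}\label{lem:basic}
Let $\bA$, $\bB$, $\bO$ be positive definite and $\bO_0\in\U$.
\begin{enumerate}
\item[(i)] $\|\bA-\bB\|_2^2\le4\op{\bA+\bB}^2D(\bA,\bB)$.
\item[(ii)] $D(\bA,\bB)\le\op{\bA^{-1}}\op{\bB^{-1}}\|\bA-\bB\|_2^2/16$.
\item[(iii)] $4D(\bO,\bO_0)\ge\sum_i\log_+\{\eps\,\eig_i(\bO)/4\}$, where $\log_+x=\max(\log x,0)$.
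\item[(iv)] If $\bO_*$ has eigenvalues in $[\eps/2,2/\eps]$ and $x>0$, then with probability at least $1-e^{-x}$ we have $\ell(\bO_0)-\ell(\bO_*)\le C(n\|\bO_*-\bO_0\|_2^2+x)$.
\item[(v)] $\bO_0^{[d]}\in\U$ and $\|\bO_0^{[d]}-\bO_0\|_2^2\le2\eps^{-2}\min\{p,2s/(d+1)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $u_i=(d_i-1)/(d_i+1)$ are the eigenvalues of $(\bA+\bB)^{-1/2}(\bB-\bA)(\bA+\bB)^{-1/2}$, and $4D=-\sum_i\log(1-u_i^2)\ge\sum_iu_i^2$. This gives (i). Part (ii) follows from
\[
16D\le\sum_i(d_i-1)^2/d_i=\tr\{\bA^{-1}(\bB-\bA)\bB^{-1}(\bB-\bA)\}.
\]
For (iii), use $\bO^{1/2}\bS_0\bO^{1/2}\ge\eps\bO$ and $(1+d)^2/(4d)\ge\max(1,d/4)$.

For (iv), let $d_i\in[\eps^2/2,2/\eps^2]$ be the eigenvalues of $\bS_0\bO_*$ and put $\theta=\eps^2/4$. Then $|\theta(d_i-1)|\le1/2$, and
\[
\E_0\,e^{\theta\{\ell(\bO_0)-\ell(\bO_*)\}}=\prod_i\left[d_i^\theta\{1-\theta(d_i-1)\}\right]^{-n/2}\le\exp\Big\{Cn\sum_i(d_i-1)^2\Big\}.
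\]
Since $\sum_i(d_i-1)^2\le\eps^{-2}\|\bO_*-\bO_0\|_2^2$, Markov's inequality applies.

Finally, $\bO_0^{[d]}$ is block diagonal, and its blocks are principal submatrices of $\bO_0$. At most $\min\{p,2s/(d+1)\}$ vertices have degree greater than $d$, and each row of $\bO_0$ has norm at most $\eps^{-1}$. This proves (v).
\end{proof}

We now prove the main result. It uses Lemmas \ref{lem:count} and \ref{lem:approx}, which are given after the proof. Let $\Xi_{J,k}$ be the set of triples with the given $J$ and $\#\bT=k$. Since $\kappa(k)\ge2+k$, we have
\begin{equation}\label{sum}
\sum_{J\ge2}\sum_ke^{-J\kappa(k)}\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: concentration in divergence.} Put $\Phi(\xi)=J^3\kappa(\#\bT)+nD(\bO_\xi,\bO_0)$. For $M_1\ge4$, let
\[
N=\sum_{\Phi(\xi)>M_1R}w(\xi)e^{\ell(\bO_\xi)-\ell(\bO_0)} .
\]
By subadditivity of the square root, \eqref{aff}, Lemma \ref{lem:count} and \eqref{sum},
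\begin{align*}
\E_0N^{1/2}&\le e^{-M_1R/2}\sum_{J,k}e^{-3J^3\kappa(k)/2}\sum_{\xi\in\Xi_{J,k}}e^{-nD(\bO_\xi,\bO_0)/2}\\
&\le e^{-M_1R/2}\sum_{J,k}e^{-6J\kappa(k)+4J\kappa(k)}\le e^{-M_1R/2}.
\end{align*}
So $N\le e^{-M_1R/2}$ with probability at least $1-e^{-R}$. Let $\xi_*$ be as in Lemma \ref{lem:approx}. By Lemma \ref{lem:basic}(iv), $w(\xi_*)e^{\ell(\bO_{\xi_*})-\ell(\bO_0)}\ge e^{-C_1R}$ with probability at least $1-e^{-R}$, for some $C_1=C_1(\eps)$. With $M_1=2C_1+4$, we obtain
\begin{equation}\label{step1}
\E_0\left[\Pi\{\Phi(\xi)>M_1R\mid\Xn\}\right]\le3e^{-R}.
\end{equation}

\emph{Step 2: removing large eigenvalues.} Call $\xi=(\bT,J,K)$ bad if $\Phi(\xi)\le M_1R$ and $n\|\bO_\xi-\bO_0\|_2^2>MR$. Let $K_0=\lceil4/\eps\rceil$, and pair a bad $\xi$ with $\xi'=(\bT,J,\min(K,K_0))$. Note that $w(\xi')=w(\xi)$. Write $\bO=\bO_\xi$, $\bO'=\bO_{\xi'}$ and $\bB=\bO-\bO'$. These matrices commute, and
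\[
\bm0\le\bB\le J\bI,\qquad \op{\bO'}\le K_0+1,\qquad \bO'\ge K_0\bI\ \text{ on the range of }\bB .
\]
Since $(1+d)^2/(4d)\le d$ for $d\ge1$, equation \eqref{Ddef} and Lemma \ref{lem:basic}(iii) give
\[
D(\bO,\bO')\le\frac14\sum_i\log_+\{\eig_i(\bO)/K_0\}\le D(\bO,\bO_0).
\]
By \eqref{tri}, $nD(\bO',\bO_0)\le4M_1R$. Lemma \ref{lem:basic}(i) then gives $n\|\bO'-\bO_0\|_2^2\le CM_1R$. If $M\ge4CM_1$, the triangle inequality yields $n\|\bB\|_2^2\ge MR/4$, and hence
\begin{equation}\label{trB}
n\,\tr(\bB)\ge MR/(4J).
\end{equation}

As $\xi$ and $\xi'$ have the same prior mass,
\[
\Pi(\xi\mid\Xn)\le\min\{1,e^{\ell(\bO)-\ell(\bO')}\}\le e^{\{\ell(\bO)-\ell(\bO')\}/J}.
\]
Moreover $\log\det\bO-\log\det\bO'\le\tr(\bB)/K_0\le\eps\tr(\bB)/4$, and
\[
\E_0\,e^{-n\,\tr(\hS\bB)/(2J)}=\det(\bI+\bS_0\bB/J)^{-n/2}\le\det(\bI+\eps\bB/J)^{-n/2}\le e^{-n\eps\tr(\bB)/(4J)} .
\]
The last step uses $\log(1+x)\ge x/2$ on $[0,1]$. Together with \eqref{trB}, these bounds give
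\begin{equation}\label{atom}
\E_0\,\Pi(\xi\mid\Xn)\le e^{-n\eps\tr(\bB)/(8J)}\le e^{-\eps MR/(32J^2)} .
\end{equation}

If $\Xi_{J,k}$ contains a bad triple, then $J\kappa(k)\le M_1R/J^2$. By Lemma \ref{lem:count}, the number of bad triples in $\Xi_{J,k}$ is then at most
\[
\exp\{M_1R/J^2+4J\kappa(k)\}\le\exp\{6M_1R/J^2-J\kappa(k)\}.
\]
Also $J^3\le M_1R$, so that $M_1R/J^2\ge R^{1/3}$. Take $M$ so large that $\eps M/32\ge7M_1$. By \eqref{atom} and \eqref{sum}, the expected posterior mass of all bad triples is at most $\exp(-R^{1/3})$. With \eqref{step1}, this proves \eqref{tail}.

Integrating \eqref{tail} over $R$ bounds $n$ times the left side of \eqref{risk} by $Mnr_n^2+24M$. Since $nr_n^2\ge2$, \eqref{risk} follows.
\end{proof}

The following counting bound involves no constant depending on $\bO_0$.

\begin{lemma}\label{lem:count}
For all $J$, $k$ and every positive definite $\bO_0$,
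\[
\sum_{\xi\in\Xi_{J,k}}\exp\{-nD(\bO_\xi,\bO_0)/J^2\}\le e^{4J\kappa(k)} .
\]
\end{lemma}
\begin{proof}
Fix $K$ and a graph with $k$ edges. Among the finitely many triples with these data, if there are any, let $\xi_1=(\bT_1,J,K)$ minimize $D(\bO_\xi,\bO_0)$. For any other such triple $\xi=(\bT,J,K)$, \eqref{tri} gives $D(\bO_\xi,\bO_{\xi_1})\le4D(\bO_\xi,\bO_0)$. The function $x\mapsto x/J+(1-1/J)\min(x,K)$ has an inverse with Lipschitz constant $J$, and $\op{\bO_\xi}\le J$. By \eqref{lip} and Lemma \ref{lem:basic}(i),
\[
\|\bT-\bT_1\|_2^2\le J^2\|\bO_\xi-\bO_{\xi_1}\|_2^2\le64J^4D(\bO_\xi,\bO_0).
\]
The free entries of $J\sqrt n(\bT-\bT_1)$ form a vector $\bm z\in\mathbb Z^{p+k}$ which determines $\bT$, and $nD(\bO_\xi,\bO_0)/J^2\ge\|\bm z\|_2^2/(64J^8)$. The sum over these triples is therefore at most
\[
\Big(\sum_{z\in\mathbb Z}e^{-z^2/(64J^8)}\Big)^{p+k}\le(1+8\sqrt\pi J^4)^{p+k}\le e^{3J\kappa(k)} .
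\]
There are at most $Je^{\psi(k)}\le e^{J\kappa(k)}$ choices of $K$ and the graph.
\end{proof}

\begin{lemma}\label{lem:approx}
There is $J=J(\eps)$ with the following property. For every $\bO_0\in\U$ there is $\xi_*=(\bT_*,J,J)\in\Xi$ such that $\bO_{\xi_*}=\bT_*$ has eigenvalues in $[\eps/2,2/\eps]$ and
\[
\kappa(\#\bT_*)+n\|\bT_*-\bO_0\|_2^2\le Cnr_n^2 .
\]
\end{lemma}
\begin{proof}
Suppose first that $\psi(s)\ge n\min(s,p)$, so that $r_n^2=p/n+\min(s,p)$. Take $J\ge2/\eps$ and round the diagonal matrix $\bO_0^{[0]}$ to the lattice. The rounding error has operator norm at most $1/J$ and squared Frobenius norm at most $p/n$. The claim follows from Lemma \ref{lem:basic}(v).

Otherwise $nr_n^2=\kappa(s)$. From $\psi(s)<ns$ and $s\le\psi(s)<np$ we get $p/n<p^2/s<e^n$, so $\log p\le2n$. Round each nonzero entry of $\bO_0^{[n]}$ on or above the diagonal to one of the two adjacent lattice points, independently and without bias, and extend by symmetry. By \eqref{bvh}, some outcome has an error of operator norm at most $3C_0/J$. This is at most $\eps/2$ for large $J$. The squared Frobenius norm of the error is at most $(p+2s)/n$, and $n\|\bO_0^{[n]}-\bO_0\|_2^2\le4\eps^{-2}s$ by Lemma \ref{lem:basic}(v). Since rounding creates no edges, the claim follows.
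\end{proof}

We next prove the minimax lower bound.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mu$ be a distribution on matrices $\bO\in\U$ with $\op{\bO-\bI}\le1/2$. Suppose that it gives mass at most $e^{-\beta}$ to every open Frobenius ball of radius $\delta$. The Kullback--Leibler divergence of $\mathrm N_p(\bm0,\bO^{-1})$ from $\mathrm N_p(\bm0,\bI)$ is at most $\tr\{(\bO-\bI)\bO^{-1}(\bO-\bI)\}/2\le\|\bO-\bI\|_2^2$. By Fano's inequality, the $\mu$-average of the probability that $\|\widehat\bO-\bO\|_2<\delta$ is at most
\begin{equation}\label{fano}
\beta^{-1}\big(n\sup\|\bO-\bI\|_2^2+\log2\big),
\end{equation}
the supremum being over the support of $\mu$. We make \eqref{fano} at most $1/2$ in two ways. Below, $c_0>0$ is sufficiently small in terms of $\eps$.

First let $\bO$ be diagonal, with independent entries uniform on $[1-\alpha,1+\alpha]$, where $\alpha=c_0n^{-1/2}$. Take $\delta=\alpha\sqrt p/20$. The unit ball of $\mathbb R^p$ has volume at most $(2\pi e/p)^{p/2}$, so we may take $\beta=2p$. Then \eqref{fano} is at most $1/2$, and $\delta^2\asymp p/n$.

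Now put $u=\lfloor p/2\rfloor$ and $k=\min(s,\lfloor u^2/1024\rfloor)$. If $k=0$, then $s=0$ or $p<64$, so $r_n^2\asymp p/n$ and we are done. Otherwise $k\asymp s$ and $\log(u^2/k)\asymp\log(ep^2/s)$. Choose a set $E$ of $k$ edges uniformly from a complete bipartite graph with $u$ vertices on each side. An edge of $E$ meets on average at most $2k/u$ others. Delete every edge which meets more than $16k/u$ others. The expected number of deletions is at most $k/8$, so with probability at least $1/2$ at most $k/4$ edges are deleted. We condition on this event.

The remaining graph has maximum degree at most $d=1+16k/u$. By \cite{mss}, a bipartite graph with maximum degree at most $d$ has a signing whose signed adjacency matrix $\bm W$ satisfies $\op{\bm W}\le2\sqrt d$. Set
\[
\bO=\bI+\alpha\bm W,\qquad \alpha^2=c_0\min\{d^{-1},\,n^{-1}\log(u^2/k)\},\qquad \delta^2=k\alpha^2/8 .
\]
Then $\bO\in\U$ and $\delta^2\asymp\min\{\psi(s)/n,s,p\}$.

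Consider a ball of radius $\delta$ with center $\bA$, which we may take to be symmetric. If it contains $\bO$, then fewer than $k/4$ pairs $i<j$ have $|a_{ij}-\omega_{ij}|\ge\alpha/2$. Hence the fixed set $\{i<j:|a_{ij}|>\alpha/2\}$ has at most $2k$ elements and contains at least $k/2$ edges of $E$. Allowing for the conditioning, this has probability at most
\[
2\cdot2^k(2k/u^2)^{k/2}\le(32k/u^2)^{k/2}\le(k/u^2)^{k/4}.
\]
So we may take $\beta=(k/4)\log(u^2/k)\ge2.5\log2$. As $n\|\bO-\bI\|_2^2\le2nk\alpha^2\le8c_0\beta$, the bound \eqref{fano} is at most $8c_0+0.4\le1/2$. The larger of the two radii is of order $r_n$.
\end{proof}

We turn to the prior \eqref{bgprior}, for which the isolated vertices can be integrated out exactly. Let $\bG_0$ be the true graph and $T_0$ its set of non-isolated vertices. For a graph $\bG$, let $T=T(\bG)$ consist of $T_0$ and the non-isolated vertices of $\bG$. Let $Q_T(\bA)$ be the likelihood ratio of the precision matrix $\bA$ against $\bO_{0,T}$, based on the coordinates in $T$. Then \eqref{aff} holds for $Q_T$.

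Let $\mu_{\bG,T}$ be the measure on matrices indexed by $T$, with graph $\bG$, whose density is
\[
(\lambda/2)^{\#T+\#\bG}e^{-\lambda\|\bA\|_1/2}\,\Ind(\bm0<\bA\le L\bI).
\]
Its total mass is at most one. A graph is called admissible if $\#\bG\le\bar r$ and $\deg\bG\le\bar d$.

\begin{lemma}\label{lem:local}
Let $\bO_*$ have an admissible graph $\bG_*$, eigenvalues in $[\eps,L-\eps/2]$ and entries bounded by $1/\eps$. Suppose that it agrees with $\bO_0$ outside $T_0\times T_0$. Then, for large $n$, every admissible $\bG$ and every measurable set $\mathcal A$,
\[
\Pi(\bG,\ \bO_T\in\mathcal A\mid\Xn)\le Wv_{\bG}\int_{\mathcal A}Q_T\,d\mu_{\bG,T},
\]
where $v_{\bG}=\rho^{\#\bG}n^{2\#(\bG\setminus\bG_0)}$ and
\[
\log W=\ell(\bO_0)-\ell(\bO_*)+\tau\,\#T_0+(a+2)\tau\,\#\bG_* .
\]
\end{lemma}
\begin{proof}
Bound the normalizing constant of the posterior from below by the contribution of $\bG_*$. Under $\bG$, $\bG_*$ and $\bG_0$, all vertices outside $T$ are isolated. The likelihood and the prior therefore factorize, and the factors belonging to these vertices cancel. With $k_*=\#\bG_*$, this gives
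\[
\Pi(\bG,\ \bO_T\in\mathcal A\mid\Xn)\le\frac{\rho^{\#\bG}\int_{\mathcal A}Q_T\,d\mu_{\bG,T}}{\rho^{k_*}\int Q_T\,d\mu_{\bG_*,T}} .
\]
Restrict the lower integral to the matrices $\bO_{*,T}+\bm U$ with $|u_{jj}|\le n^{-1/2}$ and, on the edges of $\bG_*$, $|u_{ij}|\le(np)^{-1}$. For large $n$ we have $\op{\bm U}\le\eps/2$, so the density of $\mu_{\bG_*,T}$ is at least $c^{\#T+k_*}$ on this box. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
\log Q_T(\bO_{*,T}+\bm U)\ge\ell(\bO_*)-\ell(\bO_0)+\frac n2\tr\{(\bO_{*,T}^{-1}-\hS_T)\bm U\}-C(\#T+k_*).
\]
The linear term averages to zero over the box. By Jensen's inequality, for large $n$,
\[
\int Q_T\,d\mu_{\bG_*,T}\ge e^{\ell(\bO_*)-\ell(\bO_0)}\Big(\frac c{\sqrt n}\Big)^{\#T}\Big(\frac c{np}\Big)^{k_*}\ge e^{\ell(\bO_*)-\ell(\bO_0)}n^{-\#T}(np)^{-2k_*}.
\]
It remains to note that $\#T\le\#T_0+2\#(\bG\setminus\bG_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bg}]
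Put $t=n\eta_n^2\to\infty$ and $\bO_*=\bO_0^{[d_n]}$. By Lemma \ref{lem:basic}(v), $\|\bO_*-\bO_0\|_2^2\le C\eta_n^2$. By Lemma \ref{lem:basic}(iv), with probability tending to one,
\begin{equation}\label{Wb}
\ell(\bO_0)-\ell(\bO_*)\le Ct,\qquad W\le e^{Ct}.
\end{equation}
Call a set negligible if its expected posterior probability tends to zero.

\emph{Step 1: a sieve.} For large $n$ and every integer $k\ge0$,
\[
\sum_{\#\bG\ge k}v_{\bG}\le\sum_{l\ge k}(n^2p^2\rho)^l\le2e^{-(a-2)\tau k}.
\]
By Lemma \ref{lem:local}, \eqref{aff} and \eqref{Wb}, the set $\{\#\bG>M_1(s+1)\}$ is negligible for a large constant $M_1$. On its complement $\#T\le C(s+1)$, and
\[
\mu_{\bG,T}(\|\bA\|_1>M_2t)\le2^{\#T+\#\bG}e^{-\lambda M_2t/4}.
\]
Thus, for large $M_2$, the complement of
\[
\mathcal F=\{\#\bG\le M_1(s+1),\ \|\bO_T\|_1\le M_2t\}
\]
is negligible. Lemma \ref{lem:local} and \eqref{Wb} also show directly that $\{\log Q_T(\bO_T)<-M_3t\}$ is negligible for large $M_3$.

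\emph{Step 2: a uniform bound on the likelihood.} Define the harmonic mean
\[
H(\bA)=2(\bA^{-1}+\bO_{*,T}^{-1})^{-1}=2\bO_{*,T}-2\bO_{*,T}(\bA+\bO_{*,T})^{-1}\bO_{*,T}.
\]
We claim that, with probability tending to one,
\begin{equation}\label{unif}
\log Q_T(\bO_T)\le Ct\quad\text{and}\quad\log Q_T\{H(\bO_T)\}\le Ct\qquad\text{throughout }\mathcal F .
\end{equation}
Round the entries of $\bO_T$ to the nearest multiple of $(np)^{-1}$ and add $n^{-1}\bI$. The resulting matrix $\widetilde\bO$ satisfies
\[
\bO_T\le\widetilde\bO\le\bO_T+2n^{-1}\bI,\qquad H(\bO_T)\le H(\widetilde\bO)\le H(\bO_T)+4\eps^{-4}n^{-1}\bI .
\]
Since $t\le p^2\tau$, at most $e^{Ct}$ pairs $(T,\widetilde\bO)$ arise from $\mathcal F$. By \eqref{aff}, Markov's inequality and a union bound, \eqref{unif} holds at all these points. If $\bA\le\bA'\le\bA+\zeta\bI$, then $\log Q_T(\bA)\le\log Q_T(\bA')+n\zeta\,\tr(\hS_T)/2$. Finally, $\max_j\widehat\sigma_{jj}\le2/\eps$ with probability tending to one, because $\log p=o(n)$. This proves the claim.

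Under \eqref{unif}, we have $Q_T\le e^{Ct/2}Q_T^{1/2}$ on $\mathcal F$. Lemma \ref{lem:local} and the second identity in \eqref{aff} now show that, outside a negligible set,
\begin{equation}\label{DT}
D(\bO_T,\bO_{0,T})\le C\eta_n^2 .
\end{equation}

\emph{Step 3: the block indexed by $T$.} We show that, outside a negligible set,
\begin{equation}\label{block}
\|\bO_T-\bO_{0,T}\|_2^2\le C\Lambda_n\eta_n^2 .
\end{equation}
By \eqref{DT} and Lemma \ref{lem:basic}(iii), $\op{\bO_T}\le\min\{L,4\eps^{-1}\exp(C\eta_n^2)\}$. If $\Lambda_n$ is bounded, so is this quantity, and \eqref{block} follows from Lemma \ref{lem:basic}(i).

Suppose instead that $\bar d=d_n$. Put $\bD=\bO_T-\bO_{*,T}$ and $\bm G=\bO_T+\bO_{*,T}$. We have $\bD\bm G^{-1}\bD=\bm G-2H(\bO_T)$ and $\det H(\bO_T)=\det\bO_T\det\bO_{*,T}/\det(\bm G/2)$. Hence
\begin{align*}
\frac n4\tr(\hS_T\bD\bm G^{-1}\bD)&=\log Q_T\{H(\bO_T)\}-\frac12\log Q_T(\bO_T)\\
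&\qquad-\frac12\log Q_T(\bO_{*,T})+nD(\bO_T,\bO_{*,T}).
\end{align*}
The first three terms on the right are at most $Ct$ by \eqref{unif}, Step 1 and \eqref{Wb}, respectively. So is the fourth, by \eqref{DT}, \eqref{tri} and Lemma \ref{lem:basic}(ii). Therefore
\begin{equation}\label{quad}
\tr(\bD\hS_T\bD)\le C\eta_n^2\op{\bm G}.
\end{equation}

An $n\times u$ standard Gaussian matrix has smallest singular value at least $\sqrt n-\sqrt u-x$ with probability at least $1-e^{-x^2/2}$ \citep[Theorem II.13]{ds}. Take $x=\sqrt n/4$ and $u=\min(p,2d_n+1)\le n/16$. There are at most $e^{n/50+\tau}$ sets of $u$ coordinates. So, with probability tending to one, $\bm v^T\hS\bm v\ge\eps\|\bm v\|_2^2/4$ for all $\bm v$ with at most $2d_n+1$ nonzero entries. Every column of $\bD$ is of this kind, and \eqref{quad} gives
\[
\|\bD\|_2^2\le C\eta_n^2\op{\bm G}\le C\eta_n^2\min(2L,\ 2\eps^{-1}+\|\bD\|_2).
\]
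Solving this inequality yields $\|\bD\|_2^2\le C\Lambda_n\eta_n^2$, and \eqref{block} follows.

\emph{Step 4: the isolated vertices.} For $j\notin T_0$, let $Y_j=Z_j/(n\widehat\sigma_{jj}+\lambda)$, where the $Z_j$ are independent $\chi^2_{n+2}$ variables, independent of everything else. Given the data and $\bG$, the entries $\omega_{jj}$, $j\notin T$, are independent, and each has the law of $Y_j$ conditioned on $Y_j\le L$. We may thus couple them so that $\omega_{jj}=Y_j$ whenever $Y_j\le L$.

The variables $n\widehat\sigma_{jj}\omega_{0,jj}$, $j\notin T_0$, are independent $\chi^2_n$. The usual moment and tail bounds for the chi-square distribution give, for large $n$,
\[
\E(Y_j-\omega_{0,jj})^4\le Cn^{-2},\qquad \P\{|Y_j-\omega_{0,jj}|>C(\tau/n)^{1/2}\}\le(np)^{-1}.
\]
By a union bound and Chebyshev's inequality, with probability tending to one,
\[
\max_{j\notin T_0}(Y_j-\omega_{0,jj})^2\le C\tau/n,\qquad\sum_{j\notin T_0}(Y_j-\omega_{0,jj})^2\le C(p+\tau)/n .
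\]
On this event no $Y_j$ exceeds $L$. Since $\bO-\bO_0$ is diagonal outside $T\times T$, these bounds and \eqref{block} prove the theorem.

If $q$ is fixed and $s\le\bar r\le C(s+1)$, the bound on $\#\bG$ is automatic, \eqref{Wb} still holds, and $\sum_{\bG}v_{\bG}\le e^{Ct}$. The rest of the argument is unchanged.
\end{proof}

We finally construct the matrices at which the posterior is not minimax.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $m=\lfloor(\Lambda n/\tau)^{1/2}\rfloor$, which tends to infinity. For large $n$, the assumptions on $\Lambda$ give
\[
m^2\le s+1\le p^2,\qquad s+1\le2pm,\qquad \Lambda^2\le2m,\qquad m\le(n/\tau)^{2/3}\le d_n .
\]
Put $b=\min\{\lfloor(s+1)/m^2\rfloor,\lfloor p/m\rfloor\}$ and $s'=b\binom m2$. Then $b\ge(s+1)/(4m^2)$ and $s'\le s$.

Let $\bm1$ be the vector of $m$ ones. Applying \eqref{bvh} to a random graph with edge probability $1/10$, we find a graph on $m$ vertices with at most $\binom m2/8$ edges whose adjacency matrix satisfies $\op{10\bA-\bm1\bm1^T}\le C\sqrt m$. Let $\alpha=c_1\Lambda/m$, with $0<c_1\le1/24$. Define $\bO_*$ and $\bO_0$ to be block diagonal, with $b$ blocks of order $m$ equal respectively to
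\[
\bI+10\alpha\bA\qquad\text{and}\qquad\bI+10\alpha\bA-\alpha\bm1\bm1^T,
\]
followed by an identity block.

We have $\op{\bO_0-\bI}\le Cc_1\Lambda/\sqrt m\le\min(1/4,1-\eps)$ if $c_1$ is small. Thus $\bO_0\in\U$. It has exactly $s'$ edges, and the entry on each is at least $\alpha$ in absolute value. Further, $\bO_*\ge\bO_0$ and $\op{\bO_*}\le5/4+c_1\Lambda\le L-1/2$. So $\bO_*$ satisfies the conditions of Lemma \ref{lem:local}, with $\#\bG_*\le s'/8$ and $\#T_0=bm=o(s')$.

The difference $\bO_*-\bO_0$ has one nonzero eigenvalue, equal to $c_1\Lambda$, in each of the $b$ blocks. Since $\det\bO_*\ge\det\bO_0$ and $\bS_0\le(4/3)\bI$,
\[
\ell(\bO_0)-\ell(\bO_*)\le\frac n2\tr\{\hS(\bO_*-\bO_0)\}\le\frac23c_1\Lambda Z,
\]
where $Z$ is a $\chi^2_{nb}$ variable. With probability tending to one, the right side is at most $c_1\Lambda nb\le3c_1s'\tau$. On this event, since $a>2$,
\[
\log W\le\{1/8+o(1)+(a+2)/8\}s'\tau\le as'\tau/3 .
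\]

Let $\mathcal G$ be the set of graphs which contain at least $s'/2$ true edges. Counting true and false edges separately,
\[
\sum_{\bG\in\mathcal G}v_{\bG}\le2^{s'}\rho^{s'/2}\sum_{l\ge0}(n^2p^2\rho)^l\le2^{s'+1}e^{-as'\tau/2}.
\]
By Lemma \ref{lem:local} and \eqref{aff}, $\E_0[\Pi(\mathcal G\mid\Xn)]\to0$. If $\bG\notin\mathcal G$, then $\bO$ vanishes on more than $s'/2$ true edges, and so
\[
\|\bO-\bO_0\|_2^2>s'\alpha^2\ge\frac{c_1^2\Lambda^2b}{4}\ge\frac{c_1^2\Lambda^2(s+1)}{16m^2}\ge\frac{c_1^2}{16}\Lambda\eta_n^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem[Atchad\'e(2019)]{atchade} Atchad\'e, Y. F. (2019). Quasi-Bayesian estimation of large Gaussian graphical models. \emph{J. Multivariate Anal.}, 173:656--671.
\bibitem[Bandeira and van Handel(2016)]{bvh} Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44:2479--2506.
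\bibitem[Banerjee et~al.(2021)]{bcg} Banerjee, S., Castillo, I., and Ghosal, S. (2021). Bayesian inference in high-dimensional models. arXiv:2101.04491.
\bibitem[Banerjee and Ghosal(2013)]{bg} Banerjee, S. and Ghosal, S. (2013). Bayesian estimation of a sparse precision matrix. arXiv:1309.1754. Published as: Bayesian structure learning in graphical models, \emph{J. Multivariate Anal.}, 136:147--162 (2015).
\bibitem[Barron and Cover(1991)]{barroncover} Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory}, 37:1034--1054.
\bibitem[Cai et~al.(2016)]{clz} Cai, T. T., Liu, W., and Zhou, H. H. (2016). Estimating sparse precision matrix: optimal rates of convergence and adaptive estimation. \emph{Ann. Statist.}, 44:455--488.
\bibitem[Castillo(2008)]{castillo} Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.}, 2:1281--1299.
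\bibitem[Castillo and van der Vaart(2012)]{cvdv} Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack: posterior concentration for possibly sparse sequences. \emph{Ann. Statist.}, 40:2069--2101.
\bibitem[Davidson and Szarek(2001)]{ds} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366. North-Holland.
\bibitem[Gao et~al.(2020)]{gvz} Gao, C., van der Vaart, A. W., and Zhou, H. H. (2020). A general framework for Bayes structured linear models. \emph{Ann. Statist.}, 48:2848--2878.
\bibitem[Ghosal et~al.(2000)]{ggv} Ghosal, S., Ghosh, J. K., and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28:500--531.
\bibitem[Hoffmann et~al.(2015)]{hrs} Hoffmann, M., Rousseau, J., and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.}, 43:2259--2295.
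\bibitem[Lee and Cao(2020)]{leecao} Lee, K. and Cao, X. (2020). Bayesian inference for high-dimensional decomposable graphs. arXiv:2004.08102.
\bibitem[Liu and Martin(2019)]{liumartin} Liu, C. and Martin, R. (2019). An empirical $G$-Wishart prior for sparse high-dimensional Gaussian graphical models. arXiv:1912.03807.
\bibitem[Mai(2024)]{mai} Mai, T. T. (2024). Concentration of a sparse Bayesian model with Horseshoe prior in estimating high-dimensional precision matrix. arXiv:2406.14269.
\bibitem[Marcus et~al.(2015)]{mss} Marcus, A. W., Spielman, D. A., and Srivastava, N. (2015). Interlacing families I: bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.}, 182:307--325.
\bibitem[Rothman et~al.(2008)]{rothman} Rothman, A. J., Bickel, P. J., Levina, E., and Zhu, J. (2008). Sparse permutation invariant covariance estimation. \emph{Electron. J. Stat.}, 2:494--515.
\bibitem[Sagar et~al.(2024)]{sagar} Sagar, K., Banerjee, S., Datta, J., and Bhadra, A. (2024). Precision matrix estimation under the horseshoe-like prior--penalty dual. \emph{Electron. J. Stat.}, 18:1--46.
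\bibitem[Sarkar et~al.(2023)]{sarkar} Sarkar, P., Khare, K., Ghosh, M., and Wand, M. P. (2023). High-dimensional Bernstein von-Mises theorems for covariance and precision matrices. arXiv:2309.08556.
\bibitem[Sra(2016)]{sra} Sra, S. (2016). Positive definite matrices and the S-divergence. \emph{Proc. Amer. Math. Soc.}, 144:2787--2797.
\bibitem[Walker(2004)]{walker} Walker, S. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.}, 32:2028--2043.
\bibitem[Wang(2012)]{wang} Wang, H. (2012). Bayesian graphical lasso models and efficient posterior computation. \emph{Bayesian Anal.}, 7:867--886.
\bibitem[Zhang and Zou(2014)]{zhangzou} Zhang, T. and Zou, H. (2014). Sparse precision matrix estimation via lasso penalized D-trace loss. \emph{Biometrika}, 101:103--120.
\end{thebibliography}

\end{document}
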